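\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cH}{\mathcal{H}}

\title{A Decidable Trichotomy for Splittings of Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a permutation class $C$ and a finite set of patterns $F$, we ask how many $F$-avoiding permutations must be merged to obtain a permutation of length $n$ from $C$. We prove that in the worst case this number is bounded, or lies between two positive powers of $\log n$, or is at least a positive power of $n$. For finitely based $C$, it is decidable which case occurs. The proof rests on two structural results. First, every finitely based class splits into polylogarithmically many parts taken from a finite list of unsplittable subclasses. Second, a hypergraph of large chromatic number that is definable in a structure of bounded twin-width contains one of finitely many canonical obstructions, built by partial inflations and 1-amalgamations.
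\end{abstract}

\section{Introduction}

A useful way to understand a permutation class is to cut its members into simpler pieces. A permutation is a \emph{merge} of $\pi_1,\dots,\pi_m$ if its elements can be partitioned into copies of $\pi_1,\dots,\pi_m$. The best-known application is due to Claesson, Jelínek and Steingrímsson~\cite{CJS}, who bounded the number of 1324-avoiders by writing each of them as a merge of two permutations avoiding shorter patterns.

This leads to a general problem: given classes $C$ and $D$, is every member of $C$ a merge of boundedly many members of $D$? Jelínek and Valtr~\cite{JV} began its systematic study, calling a class \emph{splittable} if it lies in a merge of finitely many proper subclasses. They showed that already the case $D=\Av(132)$ includes Gyárfás's theorem on coloring circle graphs. Vatter~\cite{V} solved the problem when $D$ consists of the monotone permutations, and Albert and Jelínek~\cite{AJ} described the unsplittable classes of separable permutations. Jelínek and Opler~\cite{JO} showed that 1-amalgamability, a necessary condition for being unsplittable, is not sufficient. Their example uses inflations in which only some of the elements may be inflated.

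In this paper, we give an algorithm that solves the problem for all finitely based classes $C$ and $D$. We also describe what happens when the answer is negative. Let $C$ be any class, and let $D$ be defined by forbidden patterns of length at most $k$, where $k\ge3$. We show that the number of parts needed for permutations of length at most $n$ is either bounded, or lies between
\[
\Omega\bigl((\log n/\log\log n)^{1/(k-2)}\bigr)\qquad\text{and}\qquad(\log n)^{O(1)},
\]
or is $n^{\Omega(1)}$. For large $k$, the exponent $1/(k-2)$ is optimal up to a factor of $2+o(1)$. For splittability itself, where $D$ is not given, we obtain only a semi-decision procedure.

The gap above the bounded case comes from a theorem that is not specific to permutations. Graphs of bounded twin-width and large chromatic number contain large cliques~\cite{TW3}, even with polynomial bounds~\cite{BT}, and an analogue for tournaments was proved recently~\cite{AC,TZ}. We extend the qualitative statement for graphs to definable hypergraphs of every uniformity. The cliques are replaced by finitely many families, generated by abstract versions of the two operations studied in~\cite{JO}.

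In Section~\ref{sec:towers}, we split every finitely based class into iterated inflations of inflation-closed classes, which gives the gap below the polynomial case. Section~\ref{sec:systems} treats the canonical obstructions. In Section~\ref{sec:main}, we combine the two and construct classes for which the number of parts grows very slowly.

\section{Basics}

We view a permutation as a finite set of points in the plane with distinct coordinates, up to isomorphism of the horizontal and vertical orders. It \emph{contains} $\sigma$ if some subset is a copy of $\sigma$, and \emph{avoids} $\sigma$ otherwise. A \emph{class} is a set of permutations closed downwards under containment, and it is \emph{proper} if it omits some permutation. We write $\Av(B)$ for the class of permutations avoiding all members of $B$, and call it \emph{finitely based} if $B$ is finite.

Throughout, $F$ is a nonempty finite set of permutations of length at least two. Let $\chi_F(\pi)$ be the least number of colors in a coloring of $\pi$ with no monochromatic copy of a member of $F$, and put
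\[
\chi_F(C,n)=\max\{\chi_F(\pi):\pi\in C,\ |\pi|\le n\}.
\]
We write $\chi_\tau$ when $F=\{\tau\}$.

The \emph{inflation} $\alpha[\sigma_1,\dots,\sigma_j]$ replaces the $i$-th point of $\alpha$ by a tiny copy of the nonempty permutation $\sigma_i$, called a \emph{block}. We abbreviate $\alpha[\beta,\dots,\beta]$ to $\alpha[\beta]$, and put $\alpha^1=\alpha$ and $\alpha^{h+1}=\alpha[\alpha^h]$. For classes $S$ and $S'$, the class $S[S']$ consists of the inflations of members of $S$ by members of $S'$. We call $S$ \emph{inflation-closed} if $S[S]\subseteq S$. A permutation of length at least two is \emph{simple} if it is not an inflation of a shorter permutation by shorter blocks. Every permutation $\sigma$ of length at least two is an inflation of a unique simple permutation $\alpha_\sigma$, and a class defined by avoiding simple permutations is inflation-closed~\cite{AA}.

A \emph{gridding} of $\pi$ partitions its points into horizontally consecutive sets, the \emph{columns}, and into vertically consecutive sets, the \emph{rows}. A \emph{cell} is a nonempty intersection of a row and a column. The gridding is \emph{$d$-sparse} if every row and column contains at most $d$ cells. Its \emph{cell graph}, which joins cells sharing a row or a column, then has maximum degree less than $2d$.

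The next lemma uses the merging argument of Guillemot and Marx~\cite{GM}. Performing many merges at once to get logarithmic length is an idea from~\cite{TW2}.

\begin{lemma}\label{lem:grid}
For every proper class $C$ there is an integer $d$ such that the following hold for every $\pi\in C$ of length $n$.
\begin{enumerate}[(a)]
\item There are $d$-sparse griddings $\Gamma_0,\dots,\Gamma_\ell$ with $\ell=O(\log n)$, where $\Gamma_0$ has one point in each row and column, $\Gamma_\ell$ has one cell, and $\Gamma_{t+1}$ arises from $\Gamma_t$ by uniting disjoint pairs of adjacent columns, or disjoint pairs of adjacent rows.
\item For any $g$ vertical lines missing the points of $\pi$, there is a $d$-sparse gridding with at most $6d(g+1)$ cells in which none of the lines separates two points of a column.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Marcus--Tardos theorem~\cite{MT}, there is an integer $c\ge1$ such that a gridding of a member of $C$ with at most $p$ rows and at most $p$ columns has at most $cp$ cells. Put $d=6c$. Consider a $d$-sparse gridding with $p\ge2$ columns and at most $p$ rows; the other case is symmetric. Choose at least $p/3$ disjoint pairs of adjacent columns. Fewer than $p/6$ of them contain more than $d$ cells. Thus more than $p/6$ pairs can be united without losing sparseness.

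For (a), start from $\Gamma_0$ and always unite all these pairs. Each step reduces the total number of rows and columns by at least a twelfth. For (b), unite one pair that is not separated by a given line, and repeat as long as $p\ge6(g+1)$.
\end{proof}

\section{Towers}\label{sec:towers}

\subsection{Splitting into towers}

A \emph{tower} is a class $S_1[S_2[\cdots[S_h]]]$ in which every $S_i$ is an inflation-closed class containing the permutation $1$. Towers are unsplittable, because inflation-closed classes are unsplittable and this property is preserved by inflating one class by another~\cite{JV,AJ}.

\begin{theorem}\label{thm:towers}
For every finite set $B$ there are a constant $c$ and finitely many towers contained in $\Av(B)$ such that every $\pi\in\Av(B)$ of length $n\ge2$ is a merge of $O(\log^c n)$ members of these towers.
\end{theorem}
\begin{proof}
We use induction on the total length of the members of $B$. If $1\in B$, there is nothing to prove, and if all members of $B$ are simple, then $\Av(B)$ is a tower. Otherwise, write each $\sigma\in B$ as $\alpha_\sigma[\sigma_1,\sigma_2,\dots]$. Let $S=\Av(\{\alpha_\sigma:\sigma\in B\})$, and let $B_{\sigma,i}$ arise from $B$ by replacing $\sigma$ with $\sigma_i$. Then $S$ is inflation-closed and
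\begin{equation}\label{eq:inside}
S[\Av(B_{\sigma,i})]\subseteq S[\Av(B)]\subseteq\Av(B).
\end{equation}
For the second inclusion, note that a copy of $\sigma\in B$ would meet at least two blocks. Hence $\sigma$ would be an inflation of some $\beta\in S$ with $|\beta|\ge2$. By uniqueness $\alpha_\beta=\alpha_\sigma$, so $\beta$ would contain $\alpha_\sigma$.

We claim that $\pi$ is a merge of $O(\log n)$ members of the classes $S[\Av(B_{\sigma,i})]$. Call a set of points \emph{rich} if it contains every block $\sigma_i$ of every $\sigma\in B$. A single point is not rich. If $\pi$ is not rich, the claim is immediate. Otherwise, take the griddings of Lemma~\ref{lem:grid}(a), and properly color each cell graph with $2d$ colors. Give a point $x$ the color consisting of the following data:
\begin{itemize}
\item the least $t$ such that the cell $L$ of $x$ in $\Gamma_t$ is rich, and the color of $L$;
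\item which of the at most two cells of $\Gamma_{t-1}$ inside $L$ contains $x$;
\item a pair $(\sigma,i)$ such that this cell of $\Gamma_{t-1}$ avoids $\sigma_i$.
\end{itemize}
This uses $O(\log n)$ colors. Within one color, the cells $L$ lie in distinct rows and columns, so they are arranged as a permutation. They are rich and $\pi$ avoids $B$, so this permutation belongs to $S$. The points of the given color in each $L$ avoid $B_{\sigma,i}$. This proves the claim.

Now apply the induction hypothesis inside the blocks, using the same palette in all of them and reserving each color for one tower. Every resulting color class lies in $S[U]$ for one of finitely many towers $U\subseteq\Av(B_{\sigma,i})$. By~\eqref{eq:inside}, the towers $S[U]$ are contained in $\Av(B)$.
\end{proof}

For a single pattern, the proof gives explicit towers. Define a \emph{branch} of $\sigma$ to be the sequence $(\sigma)$ if $\sigma$ is simple, and otherwise $\alpha_\sigma$ followed by a branch of a block of length at least two. If all branches have at most $h$ terms, then every $\sigma$-avoider is a merge of $O(\log^{h-1}n)$ members of the classes $\Av(\alpha_1)[\cdots[\Av(\alpha_j)]]$, where $(\alpha_1,\dots,\alpha_j)$ ranges over the branches.

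\subsection{Polynomially many parts}

Let $k$ bound the lengths of the members of $F$. For a sequence $\bar\alpha=(\alpha_1,\dots,\alpha_m)$ with $1\le m<k$ and $2\le|\alpha_i|\le k$, put
\[
P_{\bar\alpha}(h)=\alpha_1^h[\alpha_2^h[\cdots[\alpha_m^h]]].
\]
Call $\bar\alpha$ \emph{critical} if $P_{\bar\alpha}(1)$ contains a member of $F$. There are finitely many critical sequences. The points of $P_{\bar\alpha}(h)$ can be regarded as sequences of $mh$ coordinates, the relative position of two points being determined by the first coordinate in which they differ.

\begin{proposition}\label{pro:poly}
If some critical $\bar\alpha$ satisfies $P_{\bar\alpha}(h)\in C$ for all $h$, then $\chi_F(C,n)=n^{\Omega(1)}$. Otherwise, $\chi_F(C,n)\le(\log n)^{O(1)}$. For $C=\Av(B)$ with $B$ finite, it is decidable which case occurs.
\end{proposition}
\begin{proof}
Let $\varepsilon(\pi,\sigma)$ be the largest fraction of the points of $\pi$ that form a $\sigma$-avoiding set. An $\alpha$-avoiding subset of $\alpha[\alpha^{h-1}]$ misses a whole block, so $\varepsilon(\alpha^h,\alpha)\le(1-1/|\alpha|)^h$ by induction. Moreover,
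\[
\varepsilon(\pi[\pi'],\sigma[\sigma'])\le\varepsilon(\pi,\sigma)+\varepsilon(\pi',\sigma'),
\]
because the blocks in which a $\sigma[\sigma']$-avoiding set contains $\sigma'$ form a $\sigma$-avoiding subset of $\pi$. For critical $\bar\alpha$, an $F$-avoiding subset of $P_{\bar\alpha}(h)$ avoids $P_{\bar\alpha}(1)$, and so it has at most a fraction $k(1-1/k)^h$ of the points. As $|P_{\bar\alpha}(h)|=|P_{\bar\alpha}(1)|^h$, the first assertion follows.

In the other case, choose for each critical $\bar\alpha$ a permutation $P_{\bar\alpha}(h)\notin C$, and let $B'$ be the set of chosen permutations. Then $C\subseteq\Av(B')$. By Theorem~\ref{thm:towers}, it suffices to show that a tower $U=S_1[\cdots[S_j]]\subseteq\Av(B')$ cannot contain any $\tau\in F$.

Suppose that it does. Then $\tau$ is described by a rooted tree of inflations with $|\tau|$ leaves, whose nodes on level $i$ are labeled by members of $S_i$. Fewer than $k$ nodes have at least two children. List them by nondecreasing level, and let $\bar\alpha$ be the list of their labels. Map a leaf to the point of $P_{\bar\alpha}(1)$ whose $i$-th coordinate is the child of the $i$-th listed node leading to that leaf, or is arbitrary if there is no such child. The images of two leaves first differ at their lowest common ancestor, so this embeds $\tau$. Thus $\bar\alpha$ is critical. Since every $S_i$ is inflation-closed, $U$ contains all $P_{\bar\alpha}(h)$, contrary to $U\subseteq\Av(B')$.

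Finally, among $q$ points of $P_{\bar\alpha}(h)$, fewer than $q$ coordinates occur as first differences. Hence a pattern $\sigma$ is contained in some $P_{\bar\alpha}(h)$ if and only if it is contained in $P_{\bar\alpha}(|\sigma|)$. This can be tested for every $\sigma\in B$.
\end{proof}

A simple pattern $\tau$ is contained in $P_{\bar\alpha}(1)$ only if it is contained in some $\alpha_i$. The proof therefore also gives the following dichotomy for large pattern-avoiding subsets.

\begin{corollary}
Let $\tau$ be simple. If $\sigma$ is contained in some $\tau^h$, then every $\sigma$-avoider of length $n$ has a $\tau$-avoiding subset of size $n/(\log n)^{O(1)}$. Otherwise, for some $c>0$ and infinitely many $n$, some $\sigma$-avoider of length $n$ has no such subset larger than $n^{1-c}$.
\end{corollary}

\section{Canonical obstructions}\label{sec:systems}

To separate the bounded case from the unbounded one, we shall repeatedly replace the relation ``being a copy of $\tau$'' by relations of smaller arity. This requires a more general setting.

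\subsection{Inflations and amalgamations}

A \emph{system} $H=(V;R_1,\dots,R_s)$ of \emph{shape} $(k_1,\dots,k_s)$ consists of a set $V$, finite unless stated otherwise, and relations $R_i\subseteq V^{k_i}$ with $k_i\ge1$. It \emph{contains} another system of the same shape if some injection maps every relation of the latter into the corresponding relation of $H$. The copy need not be induced.

A set $X\subseteq V$ is \emph{full} if every $R_i$ has a tuple with all entries in $X$. Let $\mu_H(X)$ be the least number of non-full sets that partition $X$, or $\infty$ if there is no such partition, and put $\mu(H)=\mu_H(V)$. The function $\mu_H$ is monotone and subadditive. For $s=1$, it is the chromatic number of a hypergraph.

We write $R(\bar x,\bar u)$ to say that $R$ contains the tuple with $\bar x$ at a prescribed set of positions and $\bar u$ at the remaining ones. In the two operations below, the choice of the relations and positions is part of the operation, and the other relations are kept.

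\begin{definition}
An \emph{amalgamation} of a system replaces two relations $\theta$ and $R^*$, each of arity at least two, by the relation $R$ given by
\[
R(y,\bar z,\bar u)\iff\theta(y,\bar z)\text{ and }R^*(y,\bar u).
\]
An \emph{inflation} of a system $W$ replaces a relation $R'$ by a relation $R$ of arity larger by one, and has a depth $h$. The system $W^{(0)}$ is empty. For $h\ge1$, the system $W^{(h)}$ is the disjoint union of $W$, without its relation $R'$, and one copy $W_e$ of $W^{(h-1)}$ for each tuple $e\in R'$. In addition, we put into $R$ all tuples $(y,e)$ with $e\in R'$ and $y$ a vertex of $W_e$.
\end{definition}

\begin{definition}
A \emph{scheme} $T$ is a sequence of these operations, without specified depths, starting from a shape $(1,\dots,1)$. Its shape is the resulting one. For $r\ge1$, the \emph{canonical system} $H_T(r)$ is defined as follows. If $T$ has no operations, it is a single vertex lying in all relations. If $T$ is $T'$ followed by an amalgamation, it is that amalgamation of $H_{T'}(2r)$. If $T$ is $T'$ followed by an inflation, it is $H_{T'}(r)^{(r+1)}$.
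\end{definition}

Both operations increase $\sum_i(k_i-1)^2$, so there are finitely many schemes of any given shape, and they can be listed. Both preserve containment, so $H_T(r+1)$ contains $H_T(r)$. For the shape $(2)$, the system $H_T(r)$ is an orientation of the complete graph on $r+1$ vertices.

The amalgamation step of the next proof is the coloring argument of \cite[Lemma~1.5]{JV}.

\begin{lemma}\label{lem:canonical}
Every scheme satisfies $\mu(H_T(r))>r$. If $T$ has shape $(k)$ with $k\ge2$, then $\log|H_T(r)|=O(r^{k-2}\log r)$.
\end{lemma}
\begin{proof}
We show by induction on $T$ that every $r$-coloring has a full color class. This is clear for a single vertex.

Suppose that $T$ ends with an amalgamation. Call $y$ \emph{good} if some tuple $(y,\bar z)\in\theta$ is monochromatic, and split each color into its good and its other vertices. One of these $2r$ classes is full in $H_{T'}(2r)$. It contains a $\theta$-tuple, so its vertices are good. Its $R^*$-tuple therefore extends to an $R$-tuple of the same original color, and that color is full.

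Suppose that $T$ ends with an inflation, and let $W=H_{T'}(r)$. We show for $h=0,\dots,r$ that every $h$-coloring of $W^{(h+1)}$ has a full class. For $h=0$ this is vacuous. For $h\ge1$, some color is full in $W$; let $e\in R'$ have this color. If the color appears in $W_e$, we are done. Otherwise, $W_e$ uses at most $h-1$ colors and induction applies.

An amalgamation preserves $\sum_i(k_i-1)$ and an inflation increases it by one, so a scheme of shape $(k)$ has $k-1$ inflations. Its first operation is an inflation, producing $r+1$ vertices. Each further inflation multiplies the logarithm of the size by $O(r)$, while an amalgamation only doubles the argument $r$.
\end{proof}

\subsection{Local relations}

We next isolate the property of permutation classes that makes the canonical systems unavoidable. This subsection is a self-contained variant of the local types of Gajarský, Pilipczuk, Przybyszewski and Toruńczyk~\cite{GPPT}.

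A \emph{filtration} of $V$ is a sequence $\delta_0\ge\delta_1\ge\dots\ge\delta_\ell$ of pseudometrics with values in $\{0,1,\dots,\infty\}$, where $\delta_0(x,y)=\infty$ for $x\ne y$ and $\delta_\ell$ is identically zero. Let $N_t^a(v)=\{x:\delta_t(v,x)\le a\}$, and call the sets $N_t^0(v)$ the \emph{$t$-parts}. The filtration has \emph{width} at most $w$ if for $t\ge1$ every ball $N_t^a(v)$ consists of at most $w^{a+1}$ of the $(t-1)$-parts.

\begin{definition}
Let $\rho\ge0$ be an integer and $b$ a function. A relation $R\subseteq V^k$ is \emph{$(\rho,b)$-local} if for all $t$, $v$, $a$ and every set $I$ of positions, the tuples $\bar x\in N_t^a(v)^I$ can be divided into at most $b(a)$ \emph{types} with the following property. If $\bar x$ and $\bar x'$ have the same type and all entries of $\bar u$ lie outside $N_t^{a+\rho}(v)$, then $R(\bar x,\bar u)\iff R(\bar x',\bar u)$.

A family of systems is \emph{tame} if no tuple in their relations has repeated entries, and there are $w$, $\rho$ and $b$ such that every member has a filtration of width at most $w$ for which all its relations are $(\rho,b)$-local.
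\end{definition}

Equality and all unary relations are local with $\rho=0$ and $b=2$. Locality persists when $\rho$ is increased, and a tame family stays tame when we add all induced subsystems of its members.

\begin{lemma}\label{lem:fo}
A relation defined by a first-order formula from $(\rho,b)$-local relations is $(\rho',b')$-local, where $\rho'$ and $b'$ depend only on $\rho$, $b$ and the formula.
\end{lemma}
\begin{proof}
Negation and permuting, identifying or adding variables cause no difficulty, and for a conjunction we take pairs of types. Consider $\exists y\,R(\bar x,y,\bar u)$, with $\bar x$ in $N_t^a(v)$ and $\bar u$ outside $N_t^{a+2\rho}(v)$. Given $\bar u$, the existence of a witness $y\notin N_t^{a+\rho}(v)$ depends only on the type of $\bar x$ at radius $a$. The existence of a witness $y\in N_t^{a+\rho}(v)$ depends only on the set of types at radius $a+\rho$ of the tuples $(\bar x,y)$ with $y$ in that ball. So we may take $\rho'=2\rho$ and $b'(a)=b(a)2^{b(a+\rho)}$.
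\end{proof}

For patterns $\tau_1,\dots,\tau_s$, the \emph{occurrence system} of $\pi$ has the points of $\pi$ as vertices, and $R_i$ consists of the copies of $\tau_i$, listed from left to right.

\begin{lemma}\label{lem:tame}
For fixed patterns, the occurrence systems of the members of a proper class form a tame family.
\end{lemma}
\begin{proof}
Take the griddings of Lemma~\ref{lem:grid}(a), and let $\delta_t(x,y)$ be the distance between the cells of $x$ and $y$ in the cell graph of $\Gamma_t$. This is a filtration of width at most $2d$. If $\delta_t(x,y)>1$, the relative position of $x$ and $y$ depends only on their cells. Hence the horizontal and vertical orders are local with $\rho=1$, and Lemma~\ref{lem:fo} applies.
\end{proof}

The same proof works for graphs and other binary structures of bounded twin-width~\cite{TW1}. By definition, such a structure has a sequence of partitions leading from the singletons to a single part, two parts being united at each step, in which every part is inhomogeneous to boundedly many others. Here two parts $X$ and $Y$ are inhomogeneous if some relation is not constant on $X\times Y$ or on $Y\times X$. We let $\delta_t$ be the distance in the graph of inhomogeneous pairs. Thus, in a class of bounded twin-width, the tuples of distinct vertices satisfying fixed first-order formulas form a tame family.

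\subsection{Unavoidability}

The following lemma undoes one operation. Its proof begins by stopping each vertex just before its part becomes complicated and then coloring the stopped sets. This device is familiar from work on graphs, see e.g.~\cite{GPT,BG}.

\begin{lemma}\label{lem:step}
Let $\cH$ be a tame family of a fixed shape other than $(1,\dots,1)$, and let $m\ge1$. To every $H\in\cH$ with $\mu(H)$ sufficiently large we can assign a system $H'$ on the same vertex set, so that the systems $H'$ form a tame family, $\mu(H')$ tends to infinity with $\mu(H)$, and one of the following holds.
\begin{enumerate}[(a)]
\item $H'$ arises by replacing some $R_i$ with two relations whose amalgamation is a subset of $R_i$.
\item $H'$ arises by replacing some $R_i$ with a relation $R'$ of arity $k_i-1\ge1$, and for a fixed position of $y$, every $\bar u\in R'$ satisfies $\mu_H(\{y:R_i(y,\bar u)\})>m$.
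\end{enumerate}
\end{lemma}
\begin{proof}
Fix a filtration of $H$ witnessing tameness with parameters $w,\rho,b$, and assume $\mu(H)>m$. Below, ``bounded'' means bounded independently of $H$.

Write $x\equiv_t x'$ if $\delta_t(x,x')=0$ and $R_i(x,\bar u)\iff R_i(x',\bar u)$ for every relation of arity at least two, every position of $x$, and all $\bar u$ outside $N_t^\rho(x)$. By locality, each $t$-part consists of boundedly many classes $[x]_t$ of this equivalence. The balls grow with $t$, so $\equiv_t$ refines $\equiv_{t+1}$. Also $[x]_0=\{x\}$, which is not full, and $[x]_\ell=V$. Let $t(x)\ge1$ be the least $t$ with $\mu_H([x]_t)>m$, and put
\[
Q(x)=[x]_{t(x)-1},\qquad L(x)=[x]_{t(x)},\qquad N(x)=N_{t(x)}^\rho(x).
\]
Every $x'\in Q(x)$ has the same values of $t$, $Q$, $L$ and $N$ as $x$. In particular, the sets $Q(x)$ partition $V$. We call them \emph{clusters}.

The binary relations $u\in Q(y)$ and $u\in N(y)$ are local, with parameters independent of $H$. Indeed, suppose that $\delta_t(y,u)>\rho$. The class $[y]_t$ determines whether $t\ge t(y)$, and if so, both relations fail. If $t<t(y)$, then $[y]_t$ determines $Q(y)$ and $N(y)$, and both are unions of $\equiv_t$-classes. So the two relations depend only on $[y]_t$ and $[u]_t$, and the $\equiv_t$-classes can serve as types.

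Draw an arc from a cluster $Q(y)$ to another cluster $Q(u)$ whenever $u\in N(y)$ and $t(u)\ge t(y)$. The ball $N(y)$ consists of boundedly many classes of $\equiv_{t(y)-1}$, and $t(u)\ge t(y)$ implies $[u]_{t(y)-1}\subseteq Q(u)$. So the outdegrees are bounded, and the clusters have a proper coloring with boundedly many colors. Partition each cluster into at most $m$ numbered non-full pieces, and choose for each piece an index $i$ such that it contains no $R_i$-tuple. Color a vertex by the color of its cluster, the number of its piece, and the chosen index. By subadditivity, some color class $X$ has $\mu_H(X)=\Omega(\mu(H))$. In particular, we may assume that $X$ is full. Let $i$ be its index.

Consider an $R_i$-tuple in $X$. Choose a position $p$ whose entry $y$ minimizes $t(y)$, and let $J$ be the set of positions whose entries lie in $Q(y)$. The set $X\cap Q(y)$ is a single piece, so $J$ does not contain all positions. There are no arcs between clusters meeting $X$, and therefore
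\begin{equation}\label{eq:far}
\text{all entries at positions outside $J$ lie outside $N(y)$.}
\end{equation}
Call $\bar x,\bar x'\in Q(y)^J$ \emph{similar} if $R_i(\bar x,\bar u)\iff R_i(\bar x',\bar u)$ for all $\bar u$ outside $N(y)$. As $Q(y)$ lies in one $t(y)$-part, there are at most $b(0)$ similarity classes. Number them, for each cluster and each $J$. Label our tuple by $(p,J,c)$, where $c$ is the number of the class of its restriction to $J$.

For a label $\lambda$, let $H_\lambda$ arise from $H$ by keeping in $R_i$ only the tuples in $X$ labeled $\lambda$. Taking a common refinement of partitions gives $\mu_H(X)\le\prod_\lambda\mu(H_\lambda)$. There are boundedly many labels, so the largest $\mu(H_\lambda)$ tends to infinity with $\mu(H)$. Fix a label $\lambda=(p,J,c)$ attaining it. From now on, $y$ stands at position $p$.

If $|J|=1$, let $R'(\bar u)$ mean that there is a vertex $y$ with $R_i(y,\bar u)$ and with $\bar u$ outside $N(y)$. By the definition of $\equiv_{t(y)}$, we then have $R_i(y',\bar u)$ for all $y'\in L(y)$. Since $\mu_H(L(y))>m$, this gives~(b).

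If $|J|\ge2$, let $\theta$ consist of the $J$-indexed tuples without repeated entries that lie in one cluster and belong to its $c$-th similarity class. Let $R^*(y,\bar u)$ mean that $\bar u$ lies outside $N(y)$ and that some $\bar z$ satisfies both $\theta(y,\bar z)$ and $R_i(y,\bar z,\bar u)$. All $\theta$-tuples in $Q(y)$ are similar, so $\theta(y,\bar z')$ and $R^*(y,\bar u)$ imply $R_i(y,\bar z',\bar u)$. This gives~(a).

In both cases, \eqref{eq:far} shows that a set full in $H_\lambda$ is full in $H'$. Hence $\mu(H')\ge\mu(H_\lambda)$.

It remains to check tameness. Choose a representative of the $c$-th similarity class in each cluster that has one. For $j\in J$, let $U_j$ be the set of the $j$-th entries of the representatives. Then $\theta$ says that a tuple has distinct entries, lies in one cluster, and is similar to a tuple from $\prod_jU_j$ in that cluster. Thus $R'$, $\theta$ and $R^*$ are defined by boundedly many first-order formulas from $R_i$, the unary relations $U_j$, and the relations $u\in Q(y)$ and $u\in N(y)$. Their tuples have no repeated entries, and Lemma~\ref{lem:fo} completes the proof.
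\end{proof}

\begin{theorem}\label{thm:obstructions}
Let $\cH$ be a tame family of shape $\kappa$. Then $\mu$ is unbounded on $\cH$ if and only if there is a scheme $T$ of shape $\kappa$ such that every $H_T(r)$ is contained in a member of $\cH$.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:canonical}. For the other, recall that there are finitely many schemes and that $H_T(r)$ increases with $r$. So it suffices to prove, for each $r$, that every $H\in\cH$ with $\mu(H)$ large enough contains some $H_T(r)$. We use induction on $\sum_i(k_i-1)^2$. For $\kappa=(1,\dots,1)$, a system with $\mu(H)>s$ has a vertex lying in all relations.

For other shapes, assume that $\cH$ is closed under induced subsystems, and fix $r$. If a scheme $T$ of shape $\kappa$ is $T'$ followed by an inflation, put $W_T=H_{T'}(r)$. Let $\mathbf h=(h_T)$ be a vector of nonnegative integers indexed by these schemes. An \emph{$\mathbf h$-target} is one of the systems $W_T^{(h_T)}$, or a system $H_T(r)$ with $T$ of shape $\kappa$ ending in an amalgamation. We prove by a second induction, on $\sum_Th_T$, that there is $m(\mathbf h)\ge0$ such that every $H\in\cH$ with $\mu(H)>m(\mathbf h)$ contains an $\mathbf h$-target. Taking all $h_T=r+1$ then finishes the proof.

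If some $h_T=0$, the empty system is a target. Otherwise, let $\mathbf h_T^-$ arise by decreasing $h_T$ by one, and apply Lemma~\ref{lem:step} with
\[
m=\max_Tm(\mathbf h_T^-)+\max_T\bigl|W_T^{(h_T)}\bigr|.
\]
The systems $H'$ have finitely many shapes, all covered by the first induction. So if $\mu(H)$ is large enough, $H'$ contains $H_{T'}(2r)$ for some scheme $T'$. In case~(a), $H$ contains the amalgamation of this system, which is a target.

In case~(b), let $T$ be $T'$ followed by the inflation that turns $R'$ into $R_i$, and fix a copy of $W_T$ in $H'$. Process the $R'$-tuples $e$ of this copy one by one. From $\{y:R_i(y,e)\}$, remove the vertices used so far. There are at most $|W_T^{(h_T)}|$ of them, so the remaining set has $\mu_H>m(\mathbf h_T^-)$. It therefore contains an $\mathbf h$-target, in which case we are done, or a copy of $W_T^{(h_T-1)}$, which we use as $W_e$. Once all tuples are processed, we have a copy of $W_T^{(h_T)}$ in $H$.
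\end{proof}

For the edge relation of a graph, the theorem says that bounded twin-width and bounded clique number imply bounded chromatic number, which is the result of~\cite{TW3}.

\subsection{Recognizing the obstructions}

Theorem~\ref{thm:obstructions} still involves all values of $r$. To obtain a finite test, we use a Ramsey theorem for trees. For a finite nonempty alphabet $A$, let $A^*$ be the set of finite words and $A^{<m}$ the set of words shorter than $m$. A map $g$ from either set to $A^*$ is a \emph{strong embedding} if $|g(w)|$ depends only on $|w|$, and $g(w)e$ is a prefix of $g(we)$ whenever $e\in A$ and $g(we)$ is defined. Strong embeddings are injective and closed under composition.

\begin{theorem}[Milliken \cite{M}]\label{thm:milliken}
For every $m$ and every finite coloring of the strong embeddings $g\colon A^{<m}\to A^*$, there is a strong embedding $f\colon A^*\to A^*$ such that all the maps $f\circ g$ have the same color.
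\end{theorem}

Let $\Phi$ be a universal first-order sentence in a finite relational signature that includes $R_1,\dots,R_s$. We say that $\Phi$ \emph{admits} a system if some model of $\Phi$, with its other relations ignored, contains that system. Substructures of models are models, so the model can be taken on the same vertex set.

\begin{proposition}\label{pro:decide}
Given a scheme $T$ and a universal sentence $\Phi$, it is decidable whether $\Phi$ admits $H_T(r)$ for all $r$.
\end{proposition}
\begin{proof}
If $T$ has no operations, we inspect the one-element structures. Otherwise, let $T'$ be $T$ without its last operation. We compute a universal sentence $\Phi'$ such that $(T',\Phi')$ has the same answer as $(T,\Phi)$. For an amalgamation, add new symbols $\theta$ and $R^*$, and the axiom that $\theta(y,\bar z)$ and $R^*(y,\bar u)$ imply $R(y,\bar z,\bar u)$.

Suppose that the last operation is an inflation. Let $W$ be a system of the shape of $T'$ with vertex set $V$ and $R'\ne\emptyset$, and regard $A=R'$ as an alphabet. The union $W^{(\infty)}$ of the systems $W^{(h)}$ has vertex set $A^*\times V$. Each set $\{w\}\times V$ carries a copy of the relations of $W$ other than $R'$. The relation $R$ joins the copy of $e\in A$ in $\{w\}\times V$ to every vertex whose word begins with $we$. By monotonicity and compactness, $\Phi$ admits all $H_T(r)$ if and only if it admits all $H_{T'}(r)^{(\infty)}$. So it is enough to construct $\Phi'$, independent of $W$, that admits $W$ exactly when $\Phi$ admits $W^{(\infty)}$.

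Let $q$ bound the number of variables of $\Phi$, written in prenex form, and all the arities. Consider a tuple of at most $q$ vertices $(w_i,v_i)$. Let $\lambda_0<\dots<\lambda_{m-1}$ be the lengths of the longest common prefixes of $w_i$ and $w_j$, where $i=j$ is allowed. Then $m\le q^2$. Numbering positions from zero, delete from every $w_i$ all letters at positions other than $\lambda_0,\dots,\lambda_{m-1}$. We call the resulting tuple of vertices $(w_i',v_i)$ the \emph{reduct}. A longest common prefix of length $\lambda_j$ turns into a longest common prefix of length $j$, and the letters following it are kept. This has three consequences.
\begin{enumerate}[(i)]
\item Passing to the reduct does not change equalities between entries or membership in the relations of $W^{(\infty)}$.
\item Any tuple formed from entries of the original tuple has the same reduct as the corresponding tuple formed from entries of the reduct. In particular, a reduct is \emph{reduced}, that is, equal to its own reduct.
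\item Some strong embedding $g\colon A^{<m}\to A^*$ maps every $w_i'$ to $w_i$. Indeed, map the prefix of $w_i'$ of length $j$ to the prefix of $w_i$ of length $\lambda_j$. For every remaining word $we$, in order of length, extend $g(w)e$ arbitrarily to length $\lambda_{|w|+1}$.
\end{enumerate}

Call a structure on $A^*\times V$ \emph{regular} if membership of a tuple in each relation depends only on its reduct. Call it \emph{valid} if it satisfies $\Phi$ and its relations include those of $W^{(\infty)}$. We claim that if there is a valid structure $M$, then there is a regular valid one. Color a strong embedding $g\colon A^{<m}\to A^*$ by the structure on $A^{<m}\times V$ obtained by pulling $M$ back along $(w,v)\mapsto(g(w),v)$. Applying Theorem~\ref{thm:milliken} successively for $m=1,\dots,q^2$, we get one $f$ that works for all these colorings. The pullback of $M$ along $f$ is regular by~(iii). It is valid because $\Phi$ is universal and $f$ is injective and maps each relation of $W^{(\infty)}$ into itself.

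We now encode regular structures by relations on $V$. A reduced tuple is specified by the list of its word lengths, all less than $q^2$, and by the list of the vertices of $V$ that make up its letters and its second coordinates. For each symbol $S$ of the signature and each list $\bar l$ of lengths, introduce a symbol $S_{\bar l}$ recording the truth value of $S$ on the reduced tuple specified by its arguments. Every interpretation of these symbols on $V$ defines a regular structure, and every regular structure arises in this way.

By (i) and (ii), a regular structure is valid as soon as the quantifier-free part of $\Phi$ and the required inclusions hold on reduced tuples. Fix a list of lengths. Whether a list of vertices specifies a reduced tuple, which entries of this tuple are equal, whether it lies in a relation of $W^{(\infty)}$, and which letters survive in the reducts of its subtuples are all quantifier-free conditions in equality and the relations of $W$. Hence validity is expressed by a computable universal sentence $\Phi'$ in these relations and the new symbols.

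If $\Phi$ admits $W^{(\infty)}$, then $W$ expands to a model of $\Phi'$. Conversely, if a finite model of $\Phi'$ contains $W$, then the regular structure it defines is a model of $\Phi$ containing $W^{(\infty)}$.
\end{proof}

\section{Main result}\label{sec:main}

We can now put the two gaps together.

\begin{theorem}\label{thm:main}
Let $C$ be a permutation class, let $k\ge3$, and let $F$ be a nonempty set of permutations with lengths between $2$ and $k$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item $\chi_F(C,n)$ is bounded, that is, $C$ lies in a merge of finitely many copies of $\Av(F)$.
\item There are $c,c'>0$ such that for all large $n$,
\[
c\left(\frac{\log n}{\log\log n}\right)^{1/(k-2)}\le\chi_F(C,n)\le(\log n)^{c'}.
\]
\item There is $c>0$ such that $\chi_F(C,n)\ge n^c$ for all large $n$.
\end{enumerate}
Moreover, there is an algorithm that, given $F$ and a finite set $B$, determines which case holds for $C=\Av(B)$.
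\end{theorem}
\begin{proof}
The cases exclude each other. Suppose that (a) and (c) fail. By Proposition~\ref{pro:poly}, the class $C$ is proper and the upper bound in (b) holds. Since $\chi_F\le\prod_{\tau\in F}\chi_\tau$, some $\chi_\tau$ with $\tau\in F$ is unbounded on $C$. By Lemma~\ref{lem:tame} and Theorem~\ref{thm:obstructions}, there is a scheme $T$ of shape $(|\tau|)$ such that every $H_T(r)$ is contained in the occurrence system of a member of $C$. Delete the points outside this copy. By Lemma~\ref{lem:canonical}, we obtain $\pi\in C$ with $\chi_F(\pi)>r$ and $\log|\pi|=O(r^{k-2}\log r)$. This gives the lower bound in~(b).

The algorithm first tests (c) by Proposition~\ref{pro:poly}. If (c) fails, then $C$ is proper. For $\tau\in F$, let $\Phi_\tau$ be the universal sentence saying that two relations are linear orders, that the permutation they define avoids $B$, and that every $R$-tuple is a copy of $\tau$ listed from left to right. By Theorem~\ref{thm:obstructions}, case (a) fails exactly when, for some $\tau\in F$ and some scheme $T$ of shape $(|\tau|)$, the sentence $\Phi_\tau$ admits all $H_T(r)$. These are finitely many instances of Proposition~\ref{pro:decide}.
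\end{proof}

The arguments separating (a) from the other cases use only tameness and closure under substructures. They therefore apply to any hereditary class of graphs, tournaments or other binary structures of bounded twin-width. In such a class, the number of colors needed to avoid a monochromatic induced copy of a fixed $k$-vertex structure is bounded or satisfies the lower bound in (b). Boundedness is decidable if the class is given by finitely many forbidden induced substructures.

\begin{corollary}\label{cor:re}
The finite sets $B$ for which $\Av(B)$ is splittable are recursively enumerable.
\end{corollary}
\begin{proof}
If $C$ is splittable, it lies in a merge of $\Av(\tau_1)$ and $\Av(\tau_2)$ for some $\tau_1,\tau_2\in C$ \cite[Lemma~1.3]{JV}. Then $\mu\le2$ on the occurrence systems for $(\tau_1,\tau_2)$. Conversely, any bound on $\mu$ splits $C$ into finitely many copies of the proper subclasses $C\cap\Av(\tau_i)$. The class of all permutations is unsplittable, and for a proper class we test all pairs in turn by Theorem~\ref{thm:obstructions} and Proposition~\ref{pro:decide}.
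\end{proof}

It remains to show that the exponent in case (b) must tend to zero as $k$ grows.

\begin{theorem}\label{thm:sharp}
For every $j\ge1$ there are a class $C_j$ and a pattern $\tau_j$ of length $2j+4$ such that
\[
\chi_{\tau_j}(C_j,n)=\Theta\bigl((\log n/\log\log n)^{1/j}\bigr).
\]
\end{theorem}
\begin{proof}
Call two points \emph{adjacent} if they form a copy of $21$, and call a set of points a \emph{path} if it induces a path in this graph. A path with at least four points is a simple permutation. We construct pairs $(C,\tau)$ in which $\tau\in C$ is a path with $k\ge4$ points, the leftmost point of $\tau$ is an end of the path, and no member of $C$ contains a longer path. We start with $\tau_0=2413$ and the class $C_0$ of all patterns of the permutations $\tau_0^h$. Every simple member of $C_0$ is contained in $\tau_0$, so the conditions hold.

Given $(C,\tau)$, a \emph{frame} consists of a possibly empty $\beta\in C$ and a decreasing sequence of \emph{bottom points} lying below $\beta$, in arbitrary horizontal positions. Let $C^+$ be the smallest set that contains the empty permutation and everything obtained from a frame by replacing its bottom points with possibly empty members of $C^+$, called the \emph{children}. This is a class. Let $\tau^+$ be the frame over $\tau$ with two bottom points, $u$ to the left of $\tau$ and $v$ immediately to the right of the leftmost point of $\tau$. It is a path with $k+2$ points that starts with its leftmost point $u$.

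We check that $C^+$ has no longer path. Such a path is simple, so it lies in one child or has at most one point in each child. We may thus assume that it lies in a frame. The bottom points are pairwise adjacent, so the path has at most two of them. If it has two, every other neighbor of the left one is adjacent to the right one, and so the left one is an end. If it has just one, say $z$, then the neighbors of $z$ are exactly the points of the path to its left. Suppose that there are two, with $x$ to the left of $y$. Then $x$ is below $y$, and any further neighbor of $x$ would be adjacent to $y$ and close a cycle. So $x$ is an end. In all cases, deleting two points at one end leaves a path in $\beta$, which has at most $k$ points.

Next, consider a copy of $\tau^+$ that does not lie in one child. It has at most one point in each child, and it does not lie in $\beta$. Its points in the children are its lowest ones and are pairwise adjacent. Consequently,
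\begin{equation}\label{eq:copy}
\text{its copy of $\tau$ lies in $\beta$, and $v$ lies in a child horizontally between two points of that copy.}
\end{equation}

Let $\nu(r)$ be the least length of a member of $C$ with $\chi_\tau>r$, and define $\nu^+(r)$ in the same way for $(C^+,\tau^+)$. With $d$ given by Lemma~\ref{lem:grid} for $C$, we claim that for $r\ge2d$,
\begin{equation}\label{eq:rec}
\left(\frac{\nu(\lfloor r/2d\rfloor)}{6d}-1\right)\nu^+(r-d)\le\nu^+(r)\le(2\nu(r)+1)^r.
\end{equation}

For the upper bound, take $\beta\in C$ of length $\nu(r)$ with $\chi_\tau(\beta)>r$, and put a bottom point in each of its $\nu(r)+1$ horizontal gaps. Let $\pi_0=1$, and let $\pi_h$ be this frame with all children equal to $\pi_{h-1}$. For $1\le h\le r$, an $h$-coloring of $\pi_h$ has a monochromatic copy of $\tau$ in $\beta$. Either this copy extends to a monochromatic $\tau^+$, or some child misses its color. By induction, $\chi_{\tau^+}(\pi_h)>h$. Moreover, $|\pi_r|\le(2\nu(r)+1)^r$.

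For the lower bound, take a shortest $\pi\in C^+$ with $\chi_{\tau^+}(\pi)>r$. In a construction of $\pi$ of least depth, the children are shorter than $\pi$, so each can be colored with $r$ colors. Call a child \emph{heavy} if it needs more than $r-d$ colors, and let $g$ be the number of heavy children. Each has at least $\nu^+(r-d)$ points, so it suffices to show that $6d(g+1)\ge\nu(\lfloor r/2d\rfloor)$.

Suppose not. Apply Lemma~\ref{lem:grid}(b) to $\beta$, with a line through each heavy child, and divide the cells into $2d$ independent sets of the cell graph. The cells of one set are arranged as a member of $C$ shorter than $\nu(\lfloor r/2d\rfloor)$. Color them with $\lfloor r/2d\rfloor$ colors so that no monochromatic set of cells forms $\tau$, using disjoint palettes for different sets. Give each point of $\beta$ the color of its cell. As $\tau$ is simple, each monochromatic copy of $\tau$ in $\beta$ lies in one cell. A child lying horizontally between two points of a column is not heavy, so it can be colored without a monochromatic $\tau^+$ and without the at most $d$ colors of that column. Color the remaining children with $r$ colors, again without a monochromatic $\tau^+$. By~\eqref{eq:copy}, the resulting $r$-coloring of $\pi$ has no monochromatic $\tau^+$. This contradiction proves~\eqref{eq:rec}.

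Put $(C_{j+1},\tau_{j+1})=(C_j^+,\tau_j^+)$, with corresponding functions $\nu_j$. Proposition~\ref{pro:poly} and the trivial bound $\nu_0(r)>r$ give $\log\nu_0(r)=\Theta(\log r)$. Using~\eqref{eq:rec}, with the left inequality iterated from $r$ down to $r/2$, we obtain $\log\nu_j(r)=\Theta(r^j\log r)$ by induction on $j$. Inverting this estimate gives the theorem.
\end{proof}

\section{Further directions}

We have not determined whether splittability of a finitely based class is decidable. By the proof of Corollary~\ref{cor:re}, it would be enough to have a computable bound on the lengths of the patterns $\tau_1$ and $\tau_2$ witnessing a splitting.

The middle case of Theorem~\ref{thm:main} also deserves a closer look. Is $\chi_F(C,n)$ always of the form $(\log n)^{a+o(1)}$ in this case, and is $a$ rational? For patterns of even length $k\ge6$, our results place the smallest possible exponent between $1/(k-2)$ and $2/(k-4)$.

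Finally, graphs of bounded merge-width and large chromatic number also contain large cliques~\cite{BG}. It would be interesting to know whether the canonical systems remain the only obstructions for definable hypergraphs in that wider setting.

\end{document}
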